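\documentclass[reqno]{amsart}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\newcommand{\integers}{\mathbb Z}
\newcommand{\reals}{\mathbb R}
\newcommand{\Ham}{\mathcal H}
\newcommand{\Hm}{\Ham^{(m)}}
\newcommand{\qb}{\mathsf q_b}
\newcommand{\qm}{\mathsf q^{(m)}}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Bext}{\mathcal B_R^{\mathrm{ext}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathop{}\!{\mathrm d}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Weak magnetic field outside a disk]
      {A short proof of the weak field asymptotics\\
       for the magnetic Laplacian outside a disk}
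\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{magnetic Laplacian, exterior domain, weak magnetic field,
eigenvalue counting, log-convexity}
\subjclass[2020]{35P15; 34L15, 35Q40}

\begin{document}

\begin{abstract}
  Kachmar, Lotoreichik and Sundqvist found two-term weak field asymptotics for
  each eigenvalue below the first Landau level of the magnetic Neumann Laplacian
  outside a disk. We give a short, self-contained proof of their theorem. We
  count the eigenvalues below a given energy, and the Cauchy--Schwarz inequality
  reduces the count to estimating one quotient of two elementary integrals. The
  argument also gives a smaller remainder and shows that the next term for the
  lowest eigenvalue contains a logarithm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Outside a bounded obstacle in the plane, the Neumann Laplacian with a constant
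magnetic field $b>0$ has infinitely many eigenvalues below the first Landau
level~$b$, see~\cite{GKS}. Without a field it has no discrete spectrum, so the
limit $b\to0^+$ is singular. When the obstacle is a disk, Kachmar, Lotoreichik
and Sundqvist~\cite[Theorem~1.1]{KLS} showed that the $k$-th eigenvalue lies at a
distance of order $b^{k+1}$ from the Landau level, and they computed the
coefficient.

After separation of variables, their proof has four parts. The eigenvalue
branches are first followed in $b$ across the Landau level. A spectral gap is
then obtained from resolvent convergence to an effective operator. Next, a
quasimode and Temple's inequality give the expansion for each fixed angular
momentum. Finally, the infinitely many branches are put in order by an exterior
version of the crossing formula of Saint-James~\cite{SJ} (see also~\cite{HL}),
derived from identities for Whittaker functions. Helffer, Kachmar and
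Nicoleau~\cite[Theorem~1.5]{HKN} later added an Aharonov--Bohm flux and gave two
proofs, one by Temple's inequality and one by special functions. Their theorem
concerns the lowest eigenvalue, and at zero flux its remainder is $o(b^2)$.

The proof below needs none of these four parts, and it quotes no property of
special functions. We fix an energy below $b$ and ask which angular momenta $m$
contribute an eigenvalue below it. The answer depends on whether a quotient
$\rho_m$ of two consecutive moments of a positive measure lies below a threshold
close to~$2$. Such quotients increase with $m$, by the Cauchy--Schwarz
inequality. Hence, to locate the $k$-th eigenvalue, it is enough to estimate the
single number $\rho_k$.

The ingredients have precedents. Lemma~\ref{lem:sign} is Jacobi's classical ground
state substitution. Our moments are the standard integrals for Tricomi's
function~\cite[(13.4.4)]{DLMF}, which Helffer and Nicoleau~\cite{HN} used for the
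magnetic Steklov problem outside the disk. Their log-convexity is a well-known
kind of Tur\'an inequality, see~\cite{BI}. Closest in spirit is the work of
L\'ena and Sundqvist~\cite{LS} on strong diamagnetism inside the disk. They read
the Neumann condition as a moment condition, compare different angular momenta at
the same value of $\lambda/b$, and use the positivity of Gram determinants. What
we add is the reduction in Corollary~\ref{cor:bracket} and the resulting proof of
the weak field asymptotics.

\subsection{The magnetic Laplacian outside a disk}

Let $R>0$, $b>0$, $\Bext=\{x\in\reals^2\colon|x|>R\}$ and
$\Ab(x)=\frac12(-x_2,x_1)^\top$. We write $\Ham$ for the self-adjoint operator in
$L^2(\Bext)$ defined by the form
\[
  \qb(u)=\int_{\Bext}|(-\ii\nabla-b\Ab)u|^2\dd x,
\]
whose domain consists of all $u\in L^2(\Bext)$ with $(-\ii\nabla-b\Ab)u$ square
integrable. Let $\lambda_k(b,\Bext)$, $k\ge1$, be its min-max values, and let
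$N(\lambda)$ be the rank of its spectral projection on $(-\infty,\lambda)$. By the
min-max principle, $N(\lambda)$ is the maximal dimension of a subspace on which
$\qb-\lambda\|\cdot\|^2$ is negative definite, and
\begin{equation}\label{eq:minmax}
  \lambda_k(b,\Bext)<\lambda\iff N(\lambda)\ge k.
\end{equation}
This is the only spectral theory that we use.

\subsection{Weak field asymptotics}

We prove the following form of~\cite[Theorem~1.1]{KLS}.

\begin{theorem}\label{thm:disk}
  Let $R>0$. For every $b>0$, the spectrum of $\Ham$ below $b$ consists of
  infinitely many discrete eigenvalues, and no ground state is radial. For every
  fixed $k\ge1$, as $b\to0^+$,
  \[
    \lambda_k(b,\Bext)
    =b-\frac{R^{2k}}{2^{k-1}(k-1)!}\,b^{k+1}
    +\begin{cases}
       \cO(b^3|\log b|)&\text{if }k=1,\\
       \cO(b^{k+2})&\text{if }k\ge2.
     \end{cases}
  \]
\end{theorem}

\begin{remark}\leavevmode
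\begin{enumerate}[label=(\roman*),leftmargin=5ex]
  \item Both remainders are smaller than the $\cO(b^{k+3/2})$ of~\cite{KLS}. The
  order $b^{k+2}$ was suggested in~\cite[Remark~2.9]{KLS}. It is thus correct for
  $k\ge2$, but it fails for $k=1$, see Proposition~\ref{prop:log}. A similar
  logarithm occurs for the Steklov problem~\cite{HN}.
  \item The paper~\cite{KLS} also contains two theorems on star-shaped obstacles,
  which we do not reprove. What they require about the spectrum outside the disk
  is contained in Theorem~\ref{thm:disk} and Proposition~\ref{prop:ordering}.
\end{enumerate}
\end{remark}

Section~\ref{sec:disk} contains the whole proof of Theorem~\ref{thm:disk}.
Appendix~\ref{sec:app}, which that proof does not use, treats the logarithmic term
and the ordering of the branches.

\section{Counting eigenvalues in the exterior of the disk}\label{sec:disk}

Throughout, we use the notation
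\[
  \tau=\frac{bR^2}{2},
\]
and we write energies in the form $\lambda=b-2ab$ with $0\le a<1$.

\subsection{Fibre operators}

\subsubsection{A sign criterion}

Fourier expansion in the polar angle gives
$\Ham\simeq\bigoplus_{m\in\integers}\Hm$. Here $\Hm$ is the operator in
$L^2((R,+\infty);r\dd r)$ defined by the form
\[
  \qm(u)=\int_R^{+\infty}\bigl(|u'|^2+V_m|u|^2\bigr)r\dd r,
  \qquad V_m(r)=\Bigl(\frac mr-\frac{br}2\Bigr)^2,
\]
on its maximal domain. If $N_m$ denotes the counting function of $\Hm$, defined in
the same way as $N$, then $N(\lambda)=\sum_{m\in\integers}N_m(\lambda)$.

\begin{lemma}\label{lem:sign}
  Let $\lambda\in\reals$, and let $\psi$ be a positive solution of
  \begin{equation}\label{eq:radial}
    -\psi''-\frac1r\psi'+V_m\psi=\lambda\psi\qquad\text{on }[R,+\infty)
  \end{equation}
  such that $\psi$ and $\psi'$ decay exponentially. Then $N_m(\lambda)=1$ if
  $\psi'(R)>0$, and $N_m(\lambda)=0$ otherwise.
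\end{lemma}

\begin{proof}
  The function $w=\psi'/\psi$ satisfies $(rw)'+rw^2=r(V_m-\lambda)$. If $u$ is in
  the form domain and has bounded support, an integration by parts therefore gives
  \[
    \qm(u)-\lambda\|u\|^2=\int_R^{+\infty}|u'-wu|^2\,r\dd r-Rw(R)|u(R)|^2 .
  \]
  Cutting off at infinity, we deduce that
  \[
    \qm(u)-\lambda\|u\|^2\ge-Rw(R)|u(R)|^2
  \]
  on the whole form domain. For $u=\psi$ equality holds, as one sees by
  multiplying~\eqref{eq:radial} by $r\psi$ and integrating. If $w(R)\le0$, the form
  $\qm-\lambda\|\cdot\|^2$ is thus non-negative. If $w(R)>0$, it is negative at
  $\psi$ and non-negative on the hyperplane $u(R)=0$.
\end{proof}

\subsubsection{Positive solutions}

In the variable $t=br^2/2$, the differential expression in~\eqref{eq:radial} is
$2b\bigl(-\partial_t\,t\,\partial_t+(m-t)^2/(4t)\bigr)$. Substituting
$\psi(r)=t^{-m/2}\ee^{-t/2}F(t)$ and $\lambda=b-2ab$, we find
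that~\eqref{eq:radial} becomes
\begin{equation}\label{eq:ode}
  tF''+(1-m-t)F'+(m-a)F=0,
\end{equation}
and that
\begin{equation}\label{eq:logder}
  \frac{R\psi'(R)}{\psi(R)}=2\tau\frac{F'(\tau)}{F(\tau)}-m-\tau .
\end{equation}
For $a=0$, a solution of~\eqref{eq:ode} is $F(t)=t^m$. For $0<a<1$, we put
\begin{equation}\label{eq:F}
  F_m(t)=\int_0^{+\infty}s^{a-1}(t+s)^{m-a}\ee^{-s}\dd s
  \qquad(m\in\integers,\ t>0).
\end{equation}
Differentiation under the integral sign gives $F_m'=(m-a)F_{m-1}$. Moreover, with
$y=t+s$,
\[
  \partial_s\bigl(s^ay^{m-1-a}\ee^{-s}\bigr)
  =s^{a-1}y^{m-2-a}\ee^{-s}\bigl[(m-1+t)y-(m-1-a)t-y^2\bigr],
\]
and integration over $s>0$ yields
\begin{equation}\label{eq:rec}
  F_m=(m-1+t)F_{m-1}-(m-1-a)\,tF_{m-2}.
\end{equation}
Multiplied by $m-a$, this is~\eqref{eq:ode} for $F=F_m$.

\begin{proposition}\label{prop:count}
  For every $b>0$ the following holds.
  \begin{enumerate}[label=\textup{(\arabic*)},leftmargin=5ex]
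    \item $N_m(b)=1$ if $m>\tau$, and $N_m(b)=0$ if $m\le\tau$.
    \item Let $m\ge1$ and $0<a<1$, and set
    \[
      \rho_m=\frac{F_m(\tau)}{\tau F_{m-1}(\tau)},
      \qquad
      \kappa_m=\frac{2(m-a)}{m+\tau}.
    \]
    Then $N_m(b-2ab)=1$ if $\rho_m<\kappa_m$, and $N_m(b-2ab)=0$ otherwise.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The solutions $t^m$ and $F_m$ are positive. They and their derivatives grow at
  most polynomially at infinity, so Lemma~\ref{lem:sign} applies. The right-hand
  side of~\eqref{eq:logder} equals $m-\tau$ in the first case and
  $2(m-a)/\rho_m-(m+\tau)$ in the second.
\end{proof}

\subsection{Reduction to a single quotient}

The Cauchy--Schwarz inequality, applied to~\eqref{eq:F}, gives
$F_m^2\le F_{m-1}F_{m+1}$. Also, $\kappa_m=2-2(a+\tau)/(m+\tau)$. Therefore
\begin{equation}\label{eq:mono}
  \rho_1\le\rho_2\le\rho_3\le\dots
  \qquad\text{and}\qquad
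  \kappa_1\le\kappa_m<2\quad(m\ge1).
\end{equation}

\begin{corollary}\label{cor:bracket}
  Let $b>0$, $0<a<1$ and $k\ge1$. Then
  \begin{align*}
    \rho_k<\kappa_1&\implies\lambda_k(b,\Bext)<b-2ab,\\
    \rho_k\ge2&\implies\lambda_k(b,\Bext)\ge b-2ab.
  \end{align*}
\end{corollary}

\begin{proof}
  By Proposition~\ref{prop:count}, the fibres $m\le0$ have no spectrum below $b$,
  and $N(b-2ab)$ is the number of $m\ge1$ with $\rho_m<\kappa_m$.
  By~\eqref{eq:mono}, this inequality holds for $m=1,\dots,k$ in the first case,
  and it fails for all $m\ge k$ in the second. Now use~\eqref{eq:minmax}.
\end{proof}

\subsection{Asymptotics of the quotient}

\begin{lemma}\label{lem:rho}
  Fix $k\ge1$. Put $\varepsilon=\tau|\log\tau|$ if $k=1$, and $\varepsilon=\tau$
  if $k\ge2$. If $a=c\,\tau^k/(k-1)!$, then, uniformly for $\frac12\le c\le2$,
  \[
    \rho_k=1+c+\cO(\varepsilon)\qquad(\tau\to0^+).
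  \]
\end{lemma}

\begin{proof}
  We may assume that $a,\tau<1$. By~\eqref{eq:F},
  \begin{equation}\label{eq:quotient}
    \rho_k=1+\frac{\int_0^{+\infty}h(s)\dd s}{\tau\int_0^{+\infty}h(s)s^{-1}\dd s},
    \qquad
    h(s)=\Bigl(\frac s{\tau+s}\Bigr)^a(\tau+s)^{k-1}\ee^{-s}.
  \end{equation}
  Since $1\ge(s/(\tau+s))^a\ge(1+1/s)^{-a}\ge1-a\log(1+1/s)$, we have
  \[
    \bigl(1-a\log(1+1/s)\bigr)s^{k-1}\ee^{-s}\le h(s)\le(\tau+s)^{k-1}\ee^{-s}.
  \]
  As $a=\cO(\tau)$, the numerator in~\eqref{eq:quotient} is $(k-1)!+\cO(\tau)$.

  We split the denominator at $s=\tau$. On $0\le y\le1$ we have
  $(1+y)^{k-1-a}\ee^{-\tau y}=1+\cO(y)$, uniformly in $a$ and $\tau$. The
  substitution $s=\tau y$ therefore gives
  \begin{equation}\label{eq:head}
    \tau\int_0^\tau\frac{h(s)}s\dd s
    =\tau^k\int_0^1y^{a-1}\bigl(1+\cO(y)\bigr)\dd y
    =\frac{\tau^k}a+\cO(\tau^k).
  \end{equation}
  For $s\ge\tau$ we have $\tau+s\le2s$, and so
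  \begin{equation}\label{eq:tail}
    0\le\tau\int_\tau^{+\infty}\frac{h(s)}s\dd s
    \le2^{k-1}\tau\int_\tau^{+\infty}s^{k-2}\ee^{-s}\dd s=\cO(\varepsilon).
  \end{equation}
  The denominator is thus $(k-1)!/c+\cO(\varepsilon)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:disk}}\label{sec:proof}

Let $b>0$ and $0<a<1$. By~\eqref{eq:F}, $F_m(\tau)\ge(m-1)!$ for $m\ge1$. This
grows faster than $(2\tau)^m$, so $\rho_k\ge2$ for some $k$, and $N(b-2ab)$ is
finite by Corollary~\ref{cor:bracket}. Hence the spectrum below $b$ is discrete.
Proposition~\ref{prop:count}\,(1) gives $N(b)=+\infty$ and $N_0(b)=0$. Thus there
are infinitely many eigenvalues below $b$, and their eigenfunctions are orthogonal
to all radial functions. In particular, no ground state is radial.

Now fix $k\ge1$, and let $a$, $c$ and $\varepsilon$ be as in Lemma~\ref{lem:rho}.
Since $\kappa_1=2+\cO(\tau)$, there is a constant $M$ such that
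\[
  |\rho_k-1-c|\le M\varepsilon
  \qquad\text{and}\qquad
  \kappa_1>2-M\varepsilon
\]
for all small $\tau$ and all $c\in[\frac12,2]$. The choice $c=1+M\varepsilon$ gives
$\rho_k\ge2$, and the choice $c=1-2M\varepsilon$ gives $\rho_k<\kappa_1$. By
Corollary~\ref{cor:bracket},
\[
  b-\frac{2b\tau^k}{(k-1)!}(1+M\varepsilon)
  \le\lambda_k(b,\Bext)
  <b-\frac{2b\tau^k}{(k-1)!}(1-2M\varepsilon).
\]
Inserting $\tau=bR^2/2$ completes the proof.\qed

\appendix

\section{Two complements}\label{sec:app}

\subsection{The logarithmic term}

The remainder for $k=1$ in Theorem~\ref{thm:disk} is optimal.

\begin{proposition}\label{prop:log}
  As $b\to0^+$,
  \[
    \lambda_1(b,\Bext)=b-R^2b^2-\tfrac12R^4b^3|\log b|+\cO(b^3).
  \]
\end{proposition}

\begin{proof}
  Take $k=1$ in the proof of Lemma~\ref{lem:rho}. Since
  $1-\tau/s\le(s/(\tau+s))^a\le1$, we can replace~\eqref{eq:tail} by
  \[
    \tau\int_\tau^{+\infty}\frac{h(s)}s\dd s
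    =\tau\int_\tau^{+\infty}\frac{\ee^{-s}}s\dd s+\cO(\tau)
    =\varepsilon+\cO(\tau).
  \]
  Together with~\eqref{eq:quotient}, \eqref{eq:head} and $\varepsilon^2=o(\tau)$,
  this gives $\rho_1=1+c-c^2\varepsilon+\cO(\tau)$, uniformly for
  $c\in[\frac12,2]$. Let $C$ be a large constant and $\tau$ small. Then
  $\rho_1\ge2$ for $c=1+\varepsilon+C\tau$, and $\rho_1<\kappa_1$ for
  $c=1+\varepsilon-C\tau$. By Corollary~\ref{cor:bracket},
  $\lambda_1(b,\Bext)=b-2b\tau\bigl(1+\tau|\log\tau|+\cO(\tau)\bigr)$.
\end{proof}

\subsection{Ordering of the branches}

Let $\lambda^{(m)}=\inf\sigma(\Hm)$. The recurrence~\eqref{eq:rec} also gives a
short proof of~\cite[Corollary~2.11]{KLS}.

\begin{proposition}\label{prop:ordering}
  If $0<bR^2<5-\sqrt{17}$, then $\lambda^{(1)}<\lambda^{(2)}<\dots<b$.
  Consequently, $\lambda_k(b,\Bext)=\lambda^{(k)}$ is a simple eigenvalue for every
  $k\ge1$.
\end{proposition}

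\begin{proof}
  The hypothesis gives $\tau<1$ and $\tau^2-5\tau+2>0$. Let $m\ge1$. By
  Proposition~\ref{prop:count}\,(1) and the non-negativity of $\Hm$, we can write
  $\lambda^{(m)}=b-2ab$ with $0<a\le\frac12$. For this $a$ we have $N_m(b-2ab)=0$,
  that is, $\rho_m\ge\kappa_m$. By~\eqref{eq:rec},
  \[
    \rho_{m+1}
    =\frac1\tau\Bigl(m+\tau-\frac{m-a}{\rho_m}\Bigr)
    \ge\frac{m+\tau}{2\tau}
    >\frac{2(m+1)}{m+1+\tau}
    >\kappa_{m+1}.
  \]
  The middle inequality is equivalent to $(m-\tau)^2+m-3\tau>0$. For $m=1$ this
  reads $\tau^2-5\tau+2>0$, and the left-hand side increases with $m$. By
  continuity, $\rho_{m+1}>\kappa_{m+1}$ remains true when $a$ is replaced by a
  slightly smaller $a'$. Hence $\lambda^{(m+1)}\ge b-2a'b>\lambda^{(m)}$. Finally,
  Proposition~\ref{prop:count}\,(1) shows that the numbers $\lambda^{(m)}$,
  $m\ge1$, are all the eigenvalues of $\Ham$ below $b$, counted with multiplicity.
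\end{proof}

\end{document}
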